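\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Short proofs of local large deviations for decoupled random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take independent random variables, the $n$th of which is distributed as a sum of $n$ independent copies of a nonnegative variable $\xi$, and let $\hat N(t)$ count those not exceeding $t$. Buraczewski, Iksanov and Marynych described, in five regimes, the logarithmic asymptotics of the probability that $\hat N(t)$ takes a value close to a given multiple of its mean. We give simpler proofs in all five regimes, under weaker assumptions, using two elementary bounds that hold for each fixed $t$. One of their assertions has to be corrected: the remainder in the two-term expansion for upward deviations is $O(t)$ if, and only if, $\me[\xi\log^+\xi]<\infty$.
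\end{abstract}

\section{Introduction}

Throughout, $\xi$ is a nonnegative random variable that is not a.s.\ constant, and $S_n=\xi_1+\ldots+\xi_n$ is the random walk whose jumps are independent and distributed as $\xi$. Choose independent variables $\hat S_1,\hat S_2,\ldots$ with $\hat S_n$ distributed as $S_n$. In the terminology of \cite{AIK}, they form a \emph{decoupled standard random walk}. The counting processes
$$N(t):=\#\{n\geq 1: S_n\leq t\}\quad\text{and}\quad \hat N(t):=\#\{n\geq 1:\hat S_n\leq t\},\qquad t\geq 0,$$
are the \emph{renewal process} and the \emph{decoupled renewal process}. They have the same finite mean $U(t)$, which tends to infinity and is $O(t)$ as $t\to\infty$.

The model comes from determinantal point processes. When $\xi$ is standard exponential, $\hat N(t^2)$ is distributed as the number of points of the infinite Ginibre ensemble in a disk of radius $t$; this goes back to Kostlan \cite{Kostlan}. Gamma distributed jumps correspond in the same way to Mittag-Leffler kernels, see \cite{Adhikari}.

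For the Ginibre ensemble, Forrester \cite{Forrester} expanded the probability that a large disk is empty, and Shirai \cite{Shirai} found the local large deviations of the number of points in it. The probability $\mmp\{\hat N(t)=0\}$ for general $\xi$ was studied by Alsmeyer, Iksanov and Kabluchko \cite{AIK}. Buraczewski, Iksanov and Marynych \cite{BIM} then treated the events that $\hat N(t)$ is about $b$ times its mean, $b\neq 1$, in five theorems. When $\me[\xi]=\infty$, their proof uses a local central limit theorem for triangular arrays and the locally uniform convergence of two derivatives of a cumulant generating function. When $\me[\xi]<\infty$, they reduce the problem to an infinite product by separate counting arguments for $b<1$ and $b>1$. They evaluate the product with the help of several precise large deviation theorems for random walks.

Our first purpose is to obtain these results more simply. Two observations do most of the work. A size-bias inequality (Lemma \ref{lem:size}) replaces the local central limit theorem. The inequality $\mmp\{S_{i+j}\leq t\}\leq\mmp\{S_i\leq t\}\mmp\{S_j\leq t\}$, inserted into the Chernoff bound, replaces both counting arguments. The tail estimates for $S_n$ that we need are then short enough to be proved directly. Nothing proved in \cite{AIK} or \cite{BIM} is used, and the classical results that we quote are stated in the Appendix.

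Our second purpose is a correction. The second assertion of Theorem 5 in \cite{BIM} is false for some distributions that satisfy its assumptions. We prove it for all distributions for which it is true, and we identify these distributions. Every other assertion of Theorems 1--5 in \cite{BIM} is recovered in full. The local limit theorem that \cite{BIM} gives for $b=1$ is neither used nor reproved.

\section{Main results}

\subsection{Local large deviations}

The theorems are numbered as in \cite{BIM}. Unless stated otherwise, limits are taken as $t\to\infty$, and $\ell$ denotes a function slowly varying at infinity. Put $\mu:=\me[\xi]$. The first two results concern the tails
\begin{equation}\label{eq:rv}
\mmp\{\xi>t\}~\sim~t^{-\alpha}\ell(t).
\end{equation}
For $\alpha\in(0,1)$, let $Z_\alpha$ be the value at time $1$ of an inverse $\alpha$-stable subordinator, normalized to have mean $1$. Let $Z_0$ be standard exponential. For $\alpha\in[0,1)$, define
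$$f_\alpha(s):=\int_0^\infty\log\big(1+(\eee^s-1)\mmp\{Z_\alpha>y\}\big)\dd y,\qquad J_\alpha(b):=\sup_{s\in\mr}\,(sb-f_\alpha(s)).$$

\begin{theorem}\label{thm:1}
Let $b>0$ and let \eqref{eq:rv} hold with $\alpha\in[0,1)$. Then
$$\lim_{t\to\infty}\frac{-\log\mmp\{\hat N(t)=\lfloor bU(t)\rfloor\}}{U(t)}=J_\alpha(b)<\infty,$$
and $J_\alpha(b)>0$ for $b\neq1$. Here $U(t)\sim t^\alpha/(\Gamma(1-\alpha)\Gamma(1+\alpha)\ell(t))$.
\end{theorem}

In the remaining theorems $\mu<\infty$, and we abbreviate
$$L(t):=-\log\mmp\{\hat N(t)=\lfloor bt/\mu\rfloor\}.$$

\begin{theorem}\label{thm:2}
Let $b\in(0,1)$ and let \eqref{eq:rv} hold with $\alpha>1$. Then
$$L(t)~\sim~\frac{(\alpha-1)(1-b)}{\mu}\,t\log t.$$
\end{theorem}

\begin{theorem}\label{thm:3}
Let $b\in(0,1)$ and let $-\log\mmp\{\xi>t\}\sim t^\varrho\ell(t)$ with $\varrho\in(0,1)$. Then
$$L(t)~\sim~\frac{(1-b)^{\varrho+1}}{\mu(\varrho+1)}\,t^{\varrho+1}\ell(t).$$
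\end{theorem}

Put $\kappa(s):=\log\me[\eee^{s\xi}]\in(-\infty,\infty]$ and $I(x):=\sup_{s\in\mr}(sx-\kappa(s))$. By Jensen's inequality, $\kappa(s)\geq s\mu$. Hence $I(\mu)=0$, and the supremum may be taken over $s\geq0$ if $x\geq\mu$ and over $s\leq0$ if $x\leq\mu$. These two branches are called $I$ and $I^\ast$ in \cite{BIM}. Markov's inequality gives
\begin{equation}\label{eq:Ifinite}
I(x)\leq-\log\mmp\{\xi\geq x\}\quad\text{for }x\geq\mu,\qquad I(x)\leq-\log\mmp\{\xi\leq x\}\quad\text{for }x\leq\mu.
\end{equation}
If $B:=\sup\{s:\kappa(s)<\infty\}$ is positive, put $A_0:=\lim_{s\uparrow B}\kappa'(s)$. Let $V$ be the open interval with endpoints $1/\mu$ and $b/\mu$, and define the remainder $R(t)$ by
\begin{equation}\label{eq:R}
L(t)=t^2\int_V yI(1/y)\,\dd y+\frac{|b-1|}{2\mu}\,t\log t+R(t).
\end{equation}
In the next two theorems $I(\mu/b)<\infty$ by \eqref{eq:Ifinite}, so the integral is finite by the convexity of $I$.

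\begin{theorem}\label{thm:4}
Let $b\in(0,1)$, and let $\xi$ be unbounded with $B>0$. Then
\begin{equation}\label{eq:first}
\lim_{t\to\infty}t^{-2}L(t)=\int_V yI(1/y)\,\dd y.
\end{equation}
If, in addition, $\mu/b<A_0$, then $R(t)=O(t)$.
\end{theorem}

\begin{theorem}\label{thm:5}
Let $b>1$, $\mu<\infty$ and $\mmp\{\xi\leq\mu/b\}>0$. Then $R(t)=o(t\log t)$; in particular, \eqref{eq:first} holds. If $\me[\xi\log^+\xi]<\infty$, then $R(t)=O(t)$. Otherwise, $R(t)/t\to-\infty$.
\end{theorem}

\begin{remark}
Several assumptions of \cite{BIM} have been dropped. Theorem \ref{thm:1} includes $b=1$. Theorem \ref{thm:3} needs no condition on the increments of $-\log\mmp\{\xi>t\}$. Lattice distributions are allowed throughout Theorems \ref{thm:4} and \ref{thm:5}, and $\xi$ may be bounded in Theorem \ref{thm:5}.
\end{remark}

\begin{example}
Let $\xi$ have a density proportional to $(u+2)^{-2}(\log(u+2))^{-2}$, $u>0$. Then $\xi$ is nonlattice and unbounded, $\mu<\infty$, and $\mmp\{\xi\leq\mu/b\}>0$ for every $b>1$. Theorem 5 in \cite{BIM} asserts that $R(t)=O(t)$ under these conditions. However, $\me[\xi\log^+\xi]=\infty$, so that $R(t)/t\to-\infty$. The argument in \cite{BIM} transfers the proof of Theorem 4 to $-\xi$. That proof uses Cram\'er's series, which requires exponential moments of both signs.
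\end{example}

\subsection{Local bounds}

Suppressing $t$ in the notation, put $p_n:=\mmp\{S_n\leq t\}$, $q_n:=1-p_n$ and $U:=U(t)=\sum_{n\geq1}p_n$. The sequence $(p_n)$ is nonincreasing. The function
$$\psi_t(s):=\log\me\big[\eee^{s\hat N(t)}\big]=\sum_{n\geq1}\log(q_n+p_n\eee^s)\leq(\eee^s-1)U$$
is finite on $\mr$, hence smooth, and it is convex. We shall use the Chernoff bound
\begin{equation}\label{eq:chernoff}
\mmp\{\hat N(t)=m\}\leq\eee^{\psi_t(s)-sm},\qquad s\in\mr.
\end{equation}

\begin{proposition}\label{prop}
Let $t>0$ and $m\in\mn$.

\noindent{\rm(a)} If $s\mapsto\psi_t(s)-sm$ attains its minimum at $s_\ast\in\mr$, then
$$\frac{\eee^{\psi_t(s_\ast)-s_\ast m}}{2m+1}\leq\mmp\{\hat N(t)=m\}\leq\eee^{\psi_t(s_\ast)-s_\ast m}.$$
{\rm(b)} If $0<p_m<1$, then, with $W:=\prod_{n\leq m}p_n\prod_{n>m}q_n$,
$$W\leq\mmp\{\hat N(t)=m\}\leq2\eee^{2U}W.$$
\end{proposition}

\begin{remark}
For finite sums of independent indicators, sharper bounds of type (a) follow from theorems of Hoeffding \cite{Hoeffding} and Darroch \cite{Darroch}. They belong to Gurvits's theory of capacity, see \cite{CS}. What matters here is that a weaker bound has a very short proof. The change of measure behind (a) is the one used in \cite{BIM}, and also in \cite{IK} for fixed $t$ and $m\to\infty$. The idea of comparing the probability with $W$ is due to Shirai \cite{Shirai}, and part (b) is a nonasymptotic form of Lemma 1 in \cite{BIM}.
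\end{remark}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop}}

The following lemma rests on the standard way of size biasing an independent sum, see \cite{AGK}. It is a relative of de Moivre's formula for the mean absolute deviation of a binomial variable, see \cite{DZab}. We write $\me[X;A]$ for the integral of $X$ over an event $A$.

\begin{lemma}\label{lem:size}
Let $X=\sum_iX_i$ be a finite or infinite sum of independent nonnegative random variables with $a:=\me[X]<\infty$. Let $(X_i')$ be an independent copy of $(X_i)$. Then
$$\me|X-a|\leq2\sum_i\me[X_i';\,a-X_i'<X\leq a].$$
\end{lemma}

\begin{proof}
Replacing $X_i$ by $X_i'$ does not change the joint distribution of the summands. Since $X_i\geq0$,
$$\me[X;X>a]=\sum_i\me[X_i';\,X-X_i+X_i'>a]\leq\sum_i\me[X_i';\,X+X_i'>a].$$
Subtract $a\mmp\{X>a\}=\sum_i\me[X_i';X>a]$ and use $\me|X-a|=2\me[(X-a)^+]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
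(a) The upper bound is \eqref{eq:chernoff}. Put $X:=\hat N(t)$, and let $\mq$ have density $\eee^{s_\ast X-\psi_t(s_\ast)}$ with respect to $\mmp$. The density is a product, so under $\mq$ the variable $X$ is still a sum of independent indicators. Its mean is $\psi_t'(s_\ast)=m$. Since $X$ is integer-valued, Lemma \ref{lem:size} gives
$$1-\mq\{X=m\}\leq\me_{\mq}|X-m|\leq2m\,\mq\{X=m\}.$$
Thus $\mq\{X=m\}\geq1/(2m+1)$. Finally, $\mmp\{X=m\}=\eee^{\psi_t(s_\ast)-s_\ast m}\mq\{X=m\}$.

(b) The number $W$ is the probability that $\hat S_n\leq t$ exactly for $n\leq m$. This proves the lower bound. For the upper bound, take $\eee^s=q_m/p_m$ in \eqref{eq:chernoff}:
$$\mmp\{\hat N(t)=m\}\leq W\prod_{n\leq m}\Big(1+\frac{p_mq_n}{p_nq_m}\Big)\prod_{n>m}\Big(1+\frac{p_nq_m}{p_mq_n}\Big).$$
Let $i<j$. Then $q_i\leq q_j$. Also $p_j\leq p_ip_{j-i}$, because $S_j\leq t$ forces both $S_i\leq t$ and $S_j-S_i\leq t$. Hence the factor with index $n\neq m$ is at most $1+p_{|n-m|}$. The two products together are therefore at most $2\prod_{k\geq1}(1+p_k)^2\leq2\eee^{2U}$.
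\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

The asymptotics of $U$ is part of the classical result (A1) in the Appendix. Put $m:=\lfloor bU\rfloor$ and
$$g_t(s):=\frac{\psi_t(s)-sm}{U},\qquad g(s):=f_\alpha(s)-sb.$$
Since $\log(2m+1)=o(U)$, Proposition \ref{prop}(a) reduces the limit relation to the following claim: $g_t$ attains its minimum for large $t$, and $\min g_t\to\inf g=-J_\alpha(b)$.

For $p\in[0,1]$, put $\phi_s(p):=\log(1+(\eee^s-1)p)$. Then $sp\leq\phi_s(p)\leq(\eee^s-1)p$ and $|\phi_s'(p)|\leq\eee^{|s|}$. The functions $z_t(y):=\mmp\{N(t)\geq yU\}$ and $z(y):=\mmp\{Z_\alpha>y\}$ are probability densities on $(0,\infty)$. By (A1), $z_t\to z$ pointwise, and thus in $L^1$ by Scheff\'e's lemma. Since $p_n=\mmp\{N(t)\geq n\}$, we have $\psi_t(s)=U\int_0^\infty\phi_s(z_t(y))\dd y$, so that
$$\Big|\frac{\psi_t(s)}{U}-f_\alpha(s)\Big|\leq\eee^{|s|}\int_0^\infty|z_t(y)-z(y)|\,\dd y.$$
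Consequently, $g_t\to g$ uniformly on bounded sets.

Recall that $0<z(y)<1$ for all $y>0$. As $s\to+\infty$, we have $\phi_s(z(y))/s\to1$, whence $f_\alpha(s)/s\to\infty$ by Fatou's lemma. As $s\to-\infty$, we have $z(y)\geq\phi_s(z(y))/s\to0$, whence $f_\alpha(s)/s\to0$ by dominated convergence. So there is $A>0$ with $g(\pm A)>0$, and then $g_t(\pm A)>0$ for large $t$. The functions $g$ and $g_t$ are convex and vanish at $0$. Therefore they attain their minima in $[-A,A]$. This proves the claim and shows that $J_\alpha(b)<\infty$.

Finally, $f_\alpha(s)\leq\eee^s-1$ gives $J_\alpha(b)\geq b\log b-b+1$, which is positive for $b\neq1$. \qed

\subsection{Proofs of Theorems \ref{thm:2}, \ref{thm:3}, \ref{thm:4} and \ref{thm:5}}

From now on $m:=\lfloor bt/\mu\rfloor$ and $t$ is large. Since $\log(1/q_n)\leq p_n/q_n$,
\begin{equation}\label{eq:tail}
\sum_{n\geq k}\log(1/q_n)\leq U/q_k.
\end{equation}
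If $b<1$, then $p_m\to1$ by the law of large numbers, so $\sum_{n\leq m}\log(1/p_n)\leq m\log(1/p_m)=o(t)$. Moreover, $\xi$ is unbounded in this case, and $q_m\geq(\mmp\{\xi>t/m\})^m$ gives $\log(1/q_m)=O(t)$.

If $b>1$, then $q_m\to1$, so $\sum_{n>m}\log(1/q_n)=O(t)$ by \eqref{eq:tail}. Moreover, $p_m\geq(\mmp\{\xi\leq\mu/b\})^m$ gives $\log(1/p_m)=O(t)$.

In both cases $0<p_m<1$, and Proposition \ref{prop}(b) yields
\begin{equation}\label{eq:reduce}
L(t)=O(t)+\begin{cases}\sum_{n>m}\log(1/q_n)&\text{if }b<1,\\[2pt] \sum_{n\leq m}\log(1/p_n)&\text{if }b>1.\end{cases}
\end{equation}

For $b<1$, the leading term is obtained by passing to an integral, as in \cite{AIK,BIM}. By monotonicity, only pointwise logarithmic asymptotics are needed.

\begin{lemma}\label{lem:riemann}
Let $b<1$, let $\xi$ be unbounded, and let $a(t)\to\infty$. Assume that $\log(1/q_n)/a(t)\to\gamma(y)<\infty$ whenever $n=n(t)$ satisfies $n/t\to y\in(0,1/\mu)$. Then $L(t)/(ta(t))\to\int_V\gamma(y)\dd y$.
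\end{lemma}

\begin{proof}
Put $k:=\lceil2t/\mu\rceil$. Then $q_k\to1$, so \eqref{eq:tail} and \eqref{eq:reduce} give
$$\frac{L(t)}{ta(t)}=\int_{m/t}^{k/t}\frac{\log(1/q_{\lceil yt\rceil})}{a(t)}\,\dd y+o(1).$$
The integrand is at most $\log(1/q_m)/a(t)=O(1)$. It tends to $\gamma(y)$ for $y<1/\mu$ and, by the law of large numbers, to $0$ for $y>1/\mu$. Apply the bounded convergence theorem.
\end{proof}

The next lemma covers both classes of heavy tails. Its proof is the usual combination of one big jump and truncation, see \cite{Nagaev,GRR}.

\begin{lemma}\label{lem:heavy}
Assume that $G(u):=-\log(u\mmp\{\xi>u\})$ is regularly varying of index $\varrho\in[0,1)$ and that $\liminf_{u\to\infty}G(u)/\log u>0$. Then $\mu<\infty$, and $\log(1/q_n)\sim(1-\mu y)^\varrho G(t)$ whenever $n/t\to y\in(0,1/\mu)$.
\end{lemma}

\begin{proof}
The function $u^{-1}\eee^{-cG(u)}$ is integrable at infinity for each $c>0$. The case $c=1$ shows that $\mu<\infty$. If $h$ is a positive constant multiple of $t$, then
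$$n\mmp\{\xi>h\}=(n/h)\eee^{-G(h)}=\eee^{-(1+o(1))G(h)}\to0.$$

Take $h:=(1-\mu y+\varepsilon)t$ with $\varepsilon>0$. Counting the events on which exactly one jump exceeds $h$, we obtain
$$q_n\geq n\mmp\{\xi>h\}\,\mmp\Big\{\max_{i<n}\xi_i\leq h,\ S_{n-1}\geq(\mu y-\varepsilon)t\Big\}.$$
The last probability tends to $1$. Hence $\limsup\log(1/q_n)/G(t)\leq(1-\mu y+\varepsilon)^\varrho$.

Now take $h:=(1-\mu y)t$, fix $\theta\in(0,1)$, and put $s:=\theta^2G(h)/h$, so that $s\to0$. Apply (A2) to the function $G(u)/u$. It provides $u_0$, independent of $t$, such that $su\leq\theta G(u)$ for $u_0\leq u\leq h$. For these $u$, we have $\eee^{su}\mmp\{\xi>u\}\leq u^{-1}\eee^{-(1-\theta)G(u)}$. By dominated convergence,
$$\me\big[\eee^{s\min(\xi,h)}\big]=1+s\int_0^h\eee^{su}\mmp\{\xi>u\}\,\dd u=1+s(\mu+o(1)).$$
Markov's inequality for the sum of the truncated jumps now gives
$$q_n\leq n\mmp\{\xi>h\}+\eee^{-st+ns(\mu+o(1))}=\eee^{-(1+o(1))G(h)}+\eee^{-(\theta^2+o(1))G(h)}.$$
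Hence $\liminf\log(1/q_n)/G(t)\geq\theta^2(1-\mu y)^\varrho$. Let $\varepsilon\downarrow0$ and $\theta\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:2} and \ref{thm:3}]
Under the assumptions of Lemma \ref{lem:heavy}, Lemma \ref{lem:riemann} gives
$$L(t)~\sim~tG(t)\int_{b/\mu}^{1/\mu}(1-\mu y)^\varrho\,\dd y=\frac{(1-b)^{\varrho+1}}{\mu(\varrho+1)}\,tG(t).$$
In Theorem \ref{thm:2}, $G(t)\sim(\alpha-1)\log t$ and $\varrho=0$. In Theorem \ref{thm:3}, $G(t)\sim t^\varrho\ell(t)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:first} in Theorem \ref{thm:4}]
By \eqref{eq:Ifinite}, the convex function $I$ is finite, and hence continuous, on $(\mu,\infty)$. Thus (A3) shows that $t^{-1}\log(1/q_n)\to yI(1/y)$ whenever $n/t\to y\in(0,1/\mu)$. Apply Lemma \ref{lem:riemann} with $a(t)=t$.
\end{proof}

We treat the remainders in Theorems \ref{thm:4} and \ref{thm:5} together, assuming $\mu/b<A_0$ if $b<1$. Put $r_n:=q_n$ if $b<1$, and $r_n:=p_n$ if $b>1$. Let $M$ be the set of integers $n$ for which both $(n-1)/t$ and $(n+1)/t$ lie in $V$. Then
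\begin{equation}\label{eq:M}
L(t)=\sum_{n\in M}\log(1/r_n)+O(t).
\end{equation}
Indeed, if $b<1$, then $q_{\lceil t/\mu\rceil}\to1/2$ by the central limit theorem. By \eqref{eq:tail}, the terms of \eqref{eq:reduce} with $n\geq t/\mu$ add up to $O(t)$. If $b>1$, put $k:=\lfloor t/\mu\rfloor$. Markov's inequality gives
$$\prod_{n<k}p_n\geq\prod_{n<k}(1-n/k)=k!/k^k\geq\eee^{-k},$$
so the terms with $n<k$ add up to $O(t)$. In either case only boundedly many other terms have indices outside $M$, and each of them is at most $\log(1/r_m)=O(t)$.

The function $\kappa'$ is continuous and strictly increasing on $(-\infty,B)$. It maps $(-\infty,0)$ onto $({\rm ess\,inf}\,\xi,\mu)$ and, if $B>0$, it maps $(0,B)$ onto $(\mu,A_0)$. Hence the equation $\kappa'(s)=1/y$ defines a continuous monotone function $s(y)$ on $V$, which has the sign of $1-b$.

For $n\in M$, write $s=s(n/t)$. Let $\mmp_s$ be the measure under which the jumps are independent with distribution $\eee^{su-\kappa(s)}\mmp\{\xi\in\dd u\}$. Under $\mmp_s$, each jump has mean $t/n$ and variance $\sigma_s^2:=\kappa''(s)$, and $Y:=S_n-t$ is centered. Since $nI(t/n)=st-n\kappa(s)$,
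$$r_n=\eee^{-nI(t/n)}\pi_n,\qquad\text{where}\quad\pi_n:=\begin{cases}\me_s[\eee^{-|sY|};Y>0]&\text{if }b<1,\\ \me_s[\eee^{-|sY|};Y\leq0]&\text{if }b>1.\end{cases}$$
The function $yI(1/y)$ is a supremum of affine functions, is nonnegative, and vanishes at $1/\mu$. It is therefore monotone on $V$, and it is bounded there. Thus $\sum_{n\in M}nI(t/n)=t^2\int_VyI(1/y)\dd y+O(t)$. Also, $M$ has $|b-1|t/\mu+O(1)$ elements, and $\log n=\log t+O(1)$ on $M$. Comparing \eqref{eq:M} with \eqref{eq:R}, we arrive at
\begin{equation}\label{eq:Rsum}
R(t)=-\sum_{n\in M}\log(\sqrt n\,\pi_n)+O(t).
\end{equation}

Crude bounds on $\pi_n$ suffice to estimate this sum. Combining a change of measure with the Berry--Esseen theorem is a standard device, see \cite{BR,FGL}. For $b>1$, where the tilted distributions may degenerate at both ends of $V$, the lower bound comes from Lemma \ref{lem:size} instead.

\begin{lemma}\label{lem:pi}
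There is a constant $C$ such that, for all large $t$ and all $n\in M$,
$$-C(1+|s|)\leq\log(\sqrt n\,\pi_n)\leq C\big(1+|s|+\log^+(1/|s|)\big),\qquad s=s(n/t).$$
\end{lemma}

\begin{proof}
Put $\beta_s:=\sigma_s^{-3}\me_s|\xi_1-\kappa'(s)|^3$. For $u>0$, let $D_u:=(0,u]$ if $b<1$, and $D_u:=[-u,0]$ if $b>1$. By (A4), $\sqrt n\,\mmp_s\{Y\in D_u\}\leq u/\sigma_s+c_0\beta_s$. Therefore
\begin{equation}\label{eq:upper}
\sqrt n\,\pi_n=\sqrt n\int_0^\infty|s|\eee^{-|s|u}\mmp_s\{Y\in D_u\}\,\dd u\leq\frac1{|s|\sigma_s}+c_0\beta_s.
\end{equation}

{\sc Case $b<1$.} Since $\mu/b<A_0$, all values of $s$ lie in a compact subinterval of $[0,B)$. On this subinterval $\sigma_s$ and $\beta_s$ are continuous and positive, so \eqref{eq:upper} gives the upper bound. Fix $w$ so large that $w/(3\sigma_s)-c_0\beta_s\geq1$ on the subinterval. The standard normal density exceeds $1/3$ near $0$. Hence (A4) gives $\sqrt n\,\mmp_s\{0<Y\leq w\}\geq1$ for large $t$, and so $\sqrt n\,\pi_n\geq\eee^{-sw}$.

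{\sc Case $b>1$.} Now $s<0$ and $\eee^{-\mu|s|}\leq\eee^{\kappa(s)}\leq1$. Since $\xi$ is not constant, there is $w$ with $c:=\me[|\xi_1-\xi_2|;\,\xi_1+\xi_2\leq w]>0$. Then
$$d_s:=\me_s|\xi_1-\xi_2|\geq c\,\eee^{-w|s|}.$$
We have $\sigma_s\geq d_s/2$ and, because $u^3\eee^{-|s|u}\leq6|s|^{-3}$ for $u\geq0$,
$$\me_s|\xi_1-\kappa'(s)|^3\leq8\me_s[\xi_1^3]\leq48|s|^{-3}\eee^{\mu|s|}.$$
So \eqref{eq:upper} again gives the upper bound.

For the lower bound, note that $\mmp_s\{-u<Y\leq0\}\leq\eee^{|s|u}\pi_n$ for all $u\geq0$. Lemma \ref{lem:size}, applied to $S_n$ under $\mmp_s$, yields
\begin{equation}\label{eq:lower}
\me_s|Y|\leq2n\pi_n\,\me_s\big[\xi_1\eee^{|s|\xi_1}\big]=2n\pi_n\,\mu\eee^{-\kappa(s)}\leq2n\pi_n\,\mu\eee^{\mu|s|}.
\end{equation}
We bound the left-hand side by the usual symmetrization. Let $(\xi_i')$ be an independent copy of $(\xi_i)$ under $\mmp_s$, and let $(\varepsilon_i)$ be independent symmetric signs, independent of both. Jensen's inequality, applied conditionally on the signs, gives
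$$2\me_s|Y|\geq\me_s\Big|\sum_{i\leq n}(\xi_i-\xi_i')\Big|=\me_s\Big|\sum_{i\leq n}\varepsilon_i|\xi_i-\xi_i'|\Big|\geq d_s\,\me\Big|\sum_{i\leq n}\varepsilon_i\Big|\geq d_s\sqrt{n/3}.$$
The last step uses $\me[(\sum_{i\leq n}\varepsilon_i)^4]\leq3n^2$ and H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\me|X|\geq(\me[X^2])^{3/2}(\me[X^4])^{-1/2}.
\end{equation}
Together with \eqref{eq:lower}, this shows that $\sqrt n\,\pi_n\geq(c/(8\mu))\eee^{-(w+\mu)|s|}$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:4} and \ref{thm:5}]
The functions $|s(y)|$ and $\log^+(1/|s(y)|)$ are nonnegative and monotone on $V$. By the definition of $M$, the sum of either of them over the points $n/t$, $n\in M$, is at most $t$ times its integral over $V$. In these integrals we substitute $1/y=\kappa'(s)$. Then $|\dd y|=y^2\kappa''(s)|\dd s|$, where $y$ is bounded away from $0$ and $\infty$.

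The function $I(\kappa'(s))=s\kappa'(s)-\kappa(s)$ has derivative $s\kappa''(s)$ and takes values in $[0,I(\mu/b)]$ for $s\in s(V)$. Hence $\int_V|s(y)|\dd y<\infty$, and
\begin{equation}\label{eq:sums}
\sum_{n\in M}\big(1+|s(n/t)|\big)=O(t).
\end{equation}
If $b<1$, then $\kappa''$ is bounded on $s(V)$, so $\int_V\log^+(1/|s(y)|)\dd y<\infty$. If $b>1$, this integral is finite if, and only if,
\begin{equation}\label{eq:crit}
\int_0^1\kappa''(-\lambda)\log(1/\lambda)\,\dd\lambda<\infty.
\end{equation}
Here $\kappa''(-\lambda)=\eee^{-\kappa(-\lambda)}\me[\xi^2\eee^{-\lambda\xi}]-\kappa'(-\lambda)^2$, with $1\leq\eee^{-\kappa(-\lambda)}\leq\eee^\mu$ and $0\leq\kappa'(-\lambda)\leq\mu$. Also,
$$u^2\int_0^1\eee^{-\lambda u}\log(1/\lambda)\,\dd\lambda~\sim~u\log u,\qquad u\to\infty.$$
By Fubini's theorem, \eqref{eq:crit} is therefore equivalent to $\me[\xi\log^+\xi]<\infty$. Now \eqref{eq:Rsum} and Lemma \ref{lem:pi} give $R(t)=O(t)$ in Theorem \ref{thm:4}, and also in Theorem \ref{thm:5} when $\me[\xi\log^+\xi]<\infty$.

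It remains to consider $b>1$ with $\me[\xi\log^+\xi]=\infty$. We first show that $R(t)/t\to-\infty$. Let $K\subset V$ be a compact interval. For large $t$ and $n/t\in K$,
$$\me_s[Y^4]\leq3n^2\sigma_s^4+n\me_s[(\xi_1-\kappa'(s))^4]\leq4n^2\sigma_s^4,$$
whence $\me_s|Y|\geq\sigma_s\sqrt n/2$ by \eqref{eq:holder}. For these $n$, inequality \eqref{eq:lower} and Lemma \ref{lem:pi} give
$$\log(\sqrt n\,\pi_n)\geq\log^+\sigma_s-C_1(1+|s|).$$
For the other $n\in M$ we use the lower bound of Lemma \ref{lem:pi}. By \eqref{eq:Rsum} and \eqref{eq:sums},
$$\limsup_{t\to\infty}R(t)/t\leq C_2-\int_K\log^+\sigma_{s(y)}\,\dd y,$$
where $C_1$ and $C_2$ do not depend on $K$. For $v\geq0$ and $\lambda\in(0,1)$, distinguishing whether or not $v\geq\lambda^{-1/2}$ shows that
$$v\log(1/\lambda)\leq2v\log^+v+\lambda^{-1/2}\log(1/\lambda).$$
Take $v=\kappa''(-\lambda)$. Since \eqref{eq:crit} fails, the integral of $\kappa''\log^+\kappa''$ diverges at $0-$. By the substitution above, $\int_V\log^+\sigma_{s(y)}\dd y=\infty$. Letting $K\uparrow V$, we obtain $R(t)/t\to-\infty$.

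Finally, fix a small $\varepsilon>0$. At most $\varepsilon t$ indices $n\in M$ satisfy $n/t\leq1/\mu+\varepsilon$, and for them $\pi_n\leq1$ gives $\log(\sqrt n\,\pi_n)\leq\frac12\log m$. For the other indices $|s|$ is bounded away from $0$. By Lemma \ref{lem:pi} and \eqref{eq:sums}, they contribute $O(t)$ to \eqref{eq:Rsum}. Hence $\liminf R(t)/(t\log t)\geq-\varepsilon/2$. Since $\varepsilon$ is arbitrary and $R(t)$ is eventually negative, $R(t)=o(t\log t)$.
\end{proof}

\section{Appendix}

Besides the elementary renewal theorem and the basic limit theorems of probability, we have used four classical results. None of them involves the decoupled process.

\medskip\noindent{\bf(A1) Renewal theory with infinite mean.} Let \eqref{eq:rv} hold with $\alpha\in[0,1)$. Then
$$U(t)\sim\frac{t^\alpha}{\Gamma(1-\alpha)\Gamma(1+\alpha)\ell(t)},$$
and $N(t)/U(t)$ converges in distribution to $Z_\alpha$. The distribution of $Z_\alpha$ is continuous, has mean $1$, and has support $[0,\infty)$. See \cite[Section 8.6]{BGT} and \cite[Theorem 7]{Feller49}, and \cite[Corollary 2.3]{KM} for $\alpha=0$.

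\medskip\noindent{\bf(A2) Potter's bound.} Let $F$ be regularly varying of negative index, and let $\theta\in(0,1)$. Then there is $u_0$ such that $\theta F(h)\leq F(u)$ whenever $u_0\leq u\leq h$. See \cite[Theorem 1.5.6]{BGT}.

\medskip\noindent{\bf(A3) Cram\'er's theorem.} If $B>0$ and $x\geq\mu$, then $n^{-1}\log\mmp\{S_n\geq nx\}\to-I(x)$ as $n\to\infty$. See \cite[Section 2.2.1]{DZ}.

\medskip\noindent{\bf(A4) The Berry--Esseen theorem.} Let $Y$ be a sum of $n$ independent identically distributed centered variables with variance $\sigma^2>0$ and third absolute moment $\beta\sigma^3<\infty$. Let $\zeta$ be standard normal. There is an absolute constant $c_0$ such that
$$|\mmp\{Y\in D\}-\mmp\{\sigma\sqrt n\,\zeta\in D\}|\leq c_0\beta/\sqrt n$$
for every interval $D$. See \cite[Section XVI.5]{Feller71}.

\end{document}
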